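\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{thrm}{Main Theorem}
\newtheorem*{known}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\def\R{{\mathbb R}}
\def\Z{{\mathbb Z}}
\def\Q{{\mathbb Q}}
\def\C{{\mathbb C}}
\def\A{{\mathcal A}}
\def\K{{\mathcal K}}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{Friezes from surfaces: half of the entries suffice}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Felikson and Tumarkin classified the friezes on a bordered surface in which every arc has integer $\lambda$-length. We show that the same classification holds if, besides the boundary quiddities, only half of the arcs of each topological type are known to have integer $\lambda$-length. Proportions are measured along a random sequence of flips, and the constant $1/2$ is optimal. Any positive proportion in a single non-peripheral type already forces a finite index subgroup of the holonomy group to preserve a Farey triangulation. The main tool is an escape theorem for random walks on non-archimedean character varieties.
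\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

A Conway--Coxeter frieze is an array of positive integers whose diamonds have determinant one. Such arrays correspond to triangulated polygons~\cite{CC}. Their entries are the $\lambda$-lengths~\cite{P} of the diagonals of an ideal polygon, and in this form the notion extends to any marked bordered surface $S$. By a \emph{real frieze} $F$ we mean a decorated hyperbolic structure on $S$ whose boundary arcs have $\lambda$-length $1$. We write $F(\gamma)$ for the $\lambda$-length of a tagged arc $\gamma$, and call $F$ \emph{integral} if all these numbers are integers.

Integral friezes were determined for punctured discs in~\cite{FP}, for annuli in~\cite{GS}, and for pairs of pants in~\cite{CFGT}. Felikson and Tumarkin then settled all bordered surfaces.

\begin{known}[\cite{FT}]
Integral friezes on $S$ are in bijection with pairs $(T,\{k_i\})$, where $T$ is an ideal triangulation and $k_i$ is a positive divisor of the valence of the $i$-th puncture in $T$.
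\end{known}

To obtain the frieze, one gives all arcs of $T$ the $\lambda$-length $1$ and then rescales at the $i$-th puncture by $k_i$. The proof in~\cite{FT} relies on all terms of each Ptolemy relation being integers. We address the following question.

\smallskip
\emph{How many entries of a real frieze must be integers for this classification to apply?}
\smallskip

The \emph{type} of an arc is its orbit under the pure mapping class group; there are finitely many types. To measure proportions, start from any tagged triangulation and repeatedly flip an arc chosen uniformly at random. In cluster terms, this is a random sequence of mutations.

The \emph{quiddity} at a boundary marked point is the $\lambda$-length of the curve which runs along the boundary between the two neighbours of the point.

\begin{thrm}[Theorems~\ref{density}, \ref{main}, Example~\ref{sharp}]
Let $S$ be a marked bordered surface whose fundamental group has rank $r\ge1$, and let $F$ be a real frieze on $S$ with integer quiddities. Put $\theta_r=(2^{r-1}-1)/(2^r-1)$.
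\begin{enumerate}
\item For each type $\tau$ there is a rational number $\delta(\tau)$ such that, almost surely, the proportion of integer values among the arcs of type $\tau$ created by the flips tends to $\delta(\tau)$.
\item If $\delta(\tau)>\theta_r$ for all $\tau$, and in particular if $\delta(\tau)\ge1/2$ for all $\tau$, then $F$ is integral. Thus $F$ is given by a unique pair $(T,\{k_i\})$.
\item For every even $r$ there is a non-integral example with $\min_\tau\delta(\tau)=\theta_r$. Hence $1/2$ cannot be replaced by a smaller constant.
\end{enumerate}
\end{thrm}

On a boundary component with at least two marked points, the quiddities are values (or products of values) on arcs which form types by themselves. So in~(2) the assumption on quiddities adds something only for components with one marked point. For those it cannot be dropped, see Example~\ref{annulus}.

Below the threshold the Farey triangulation is still present. Call an arc \emph{peripheral} if it is homotopic into the boundary.

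\begin{known}[Theorem~\ref{farey}]
If $\delta(\tau)>0$ for one non-peripheral type $\tau$, then a finite index subgroup of the holonomy group of $F$ is conjugate into $SL_2(\Z)$.
\end{known}

The main difficulty is that a set of arcs of positive density need not contain all terms of any Ptolemy relation. Instead we use a $p$-adic absolute value to show that if one holonomy trace has a denominator, then integer values have density zero (Theorem~\ref{zero}). Otherwise integrality is essentially a congruence condition, and a counting argument gives the threshold.

Escape to infinity on character varieties was studied for the once punctured torus by Bowditch~\cite{Bo}, and for random walks on the four punctured sphere by Cantat, Dupont and Martin-Baillon~\cite{CDM}. We also borrow several ideas. Lemma~\ref{cut} adapts an argument of Allegretti and Bridgeland~\cite{AB}. The search for a handle in Proposition~\ref{chart} follows the strategy of Gallo, Kapovich and Marden~\cite{GKM}, and rescaled limits of representations go back to Morgan and Shalen~\cite{MS}. Lemma~\ref{cosets} is an analogue of the density form of the dynamical Mordell--Lang theorem~\cite{BGT,Pe}, and Theorem~\ref{farey} is in the spirit of Takeuchi's arithmeticity criterion~\cite{T}. The final count uses the random subproducts of Babai, Luks and Seress~\cite{BLS}.

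We do not prove the corresponding statement for arcs ordered by size. It does not follow formally, since the hitting measures of our walks are singular to the Thurston measure~\cite{GMT}.

Section~\ref{prelim} contains the background. In Section~\ref{nonarch} we find open sets of curves with large non-archimedean traces. Sections~\ref{nonint} and~\ref{int} treat friezes with non-integral and integral traces. Section~\ref{half} proves the threshold and gives the examples.

\section{Holonomy, traces and random flips}
\label{prelim}

We use the conventions of~\cite{FST,FoT,FT}. The surface $S$ is connected and oriented, and arcs are tagged. Throughout, $F$ has integer quiddities.

\subsection{Vectors and holonomy}

Horocycles correspond to pairs $\pm v$ of non-zero vectors of $\R^2$, and $\lambda$-lengths are given by $|\det(v,v')|$. The group $\pi=\pi_1(S\setminus\{\text{punctures}\})$ is free of rank $r$, and loops around the punctures are part of a basis. So the holonomy lifts to $\rho\colon\pi\to SL_2(\R)$ with unipotent monodromy at the punctures.

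An \emph{end} is a marked point with a tag. Each end gives an orbit $\pm\rho(\pi)v$ of vectors. The plain and notched vectors at a lift of a puncture are proportional. The $\lambda$-length of a loop bounding a once punctured monogon is the product of those of the two arcs inside it.

The vectors along a lift of a boundary component satisfy $\det(v_i,v_{i+1})=1$ and $v_{i-1}+v_{i+1}=q_iv_i$, where the $q_i$ are the quiddities. They therefore span a lattice of covolume $1$, which is preserved by the boundary monodromy. In particular, boundary traces and values on peripheral arcs are integers.

Let $\Sigma$ be the interior of $S$ without its punctures. It has genus $g$ and $p\ge1$ \emph{holes}, and $r=2g+p-1$. Geodesics on $\Sigma$ refer to an auxiliary hyperbolic metric of finite area. Let $G$ be the group of mapping classes of $S$ fixing the boundary and the punctures pointwise. It surjects onto the pure mapping class group of $\Sigma$. We write $D_c$ for the left Dehn twist about $c$.

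\subsection{Traces and twists}
\label{traces}

Let $\mathcal R$ be the ring generated by the trace functions on $SL_2$-representations of $\pi$. It is generated by the traces of a finite set $\mathcal C$ of simple closed curves. Any homomorphism from $\mathcal R$ to an algebraically closed field of characteristic zero comes from a representation. The algebra $\mathcal R\otimes\Q$ is graded by $H_1(\pi;\Z/2)$. It is generated by one trace for each set of at most three basis elements, namely that of their product in any order and with any exponents $\pm1$. These facts are classical, see e.g.~\cite{MR,MS}.

Let $c$ be a non-peripheral simple closed curve. A \emph{bridge} is an essential simple arc in $\Sigma\setminus c$ with both ends on $c$, up to isotopy. Sliding its ends to a base point on $c$, we fix for each oriented bridge $s$ an element of $\pi$. A closed curve crossing $c$ is a cyclic sequence of bridges $s_1,\dots,s_k$, where before $s_i$ the curve turns left, runs $n_i\in\Z$ times along $c$, and leaves on the other side.

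If $c$ is represented by $\Omega=\mathrm{diag}(\omega,\omega^{-1})$, then the trace of this curve is
\begin{equation}
\label{product}
\pm\tr\bigl(\Omega^{n_1}m(s_1)\cdots\Omega^{n_k}m(s_k)\bigr).
\end{equation}
Here $m(s)$ is the matrix of $s$, multiplied if necessary on either side by $\left(\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\right)$. It is the transition matrix between eigenbases of the two lifts of $c$ joined by $s$, both oriented to the left of $s$. If $x_s,x_s'\in\pi$ correspond to these oriented lifts, then
\begin{equation}
\label{Ps}
P_s:=\tr(x_sx'_s)-2=(\omega-\omega^{-1})^2\,m_{11}(s)\,m_{22}(s).
\end{equation}
For a hyperbolic structure, $m_{11}m_{22}=\cosh^2(d/2)>1$, where $d$ is the distance between the two lifts.

\subsection{Random walks}

A random walk $w_n=\varphi_1\cdots\varphi_n$ on a finitely generated group is \emph{admissible} if the law $\mu$ of its independent steps has finite first moment and its support generates the group as a semigroup. Such a walk equidistributes in every finite quotient. Its returns to a finite index subgroup form an admissible walk on that subgroup. If the group acts continuously on a compact metric space, then almost surely all limit points of the empirical measures of a trajectory are stationary (Breiman's law, see~\cite[Chapter~3]{BQ}).

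\begin{lemma}
\label{limit}
Let $3g-3+p\ge1$. Consider an admissible walk on a group surjecting onto the pure mapping class group of $\Sigma$ modulo its centre. Almost surely there is a minimal filling lamination $\Lambda$ with the following properties.
\begin{itemize}
\item[-] For each essential simple arc or non-peripheral simple closed curve $\beta$, all Hausdorff limits of the geodesics $w_n\beta$ contain $\Lambda$.
\item[-] For non-peripheral simple closed curves $\beta$ and $c$, the intersection number $i(w_n\beta,c)$ grows at least exponentially.
\end{itemize}
The law of $\Lambda$ has full support in the space of minimal filling laminations.
\end{lemma}

\begin{proof}
By~\cite{MT}, the walk converges at positive speed to the boundary of the curve graph (the Farey graph if $3g-3+p=1$). This boundary is the space of minimal filling laminations, and convergence to $\Lambda$ means that all Hausdorff limits contain $\Lambda$~\cite{Kl,H}.

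An arc is disjoint from some closed curve, so its limits do not cross $\Lambda$. They contain $\Lambda$ because $\Lambda$ is minimal and filling. Intersection numbers are at least exponential in the distance in the curve graph. Finally, the support of the law is invariant, and the action on the boundary is minimal.
\end{proof}

The \emph{frequency} of a property of $n$ is the natural density of the set of $n$ having it.

\begin{lemma}
\label{flips}
Suppose that for each admissible walk on $G$ and each arc $\gamma$ of type $\tau$, the property $F(w_n\gamma)\in\Z$ almost surely has frequency $\delta(\tau)$. Then part~(1) of the Main Theorem holds for $\tau$, with the limit $\delta(\tau)$.
\end{lemma}

\begin{proof}
The flip graph is connected~\cite{FST}, and $G$ acts freely on its vertices with finitely many orbits. Hence the successive returns of the flips to the orbit of the initial triangulation $T_0$ are $w_nT_0$, for an admissible walk $w_n$.

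Let $N_n(\gamma)$ be the number of times $w_n\gamma$ is created between the returns $n$ and $n+1$. The functions $N_n$ are independent and identically distributed, $N_n$ is independent of $w_0,\dots,w_n$, and $\sum_\gamma N_n(\gamma)$ has exponential tails. By the law of large numbers for martingales, the average number of integer values of type $\tau$ per return tends to $\delta(\tau)\sum_{\gamma\in\tau}\mathbb EN_0(\gamma)$. The average number of all arcs of type $\tau$ tends to $\sum_{\gamma\in\tau}\mathbb EN_0(\gamma)>0$.
\end{proof}

\section{Curves with large non-archimedean traces}
\label{nonarch}

In this section $3g-3+p\ge1$, the field $K$ is algebraically closed of characteristic zero with a non-archimedean absolute value $\|\cdot\|$, and $\varrho\colon\pi\to SL_2(K)$ is any representation. We often identify elements of $\pi$ with their images.

An element is \emph{expanding} if $\|\tr\|>1$. It then has an eigenvalue $\omega$ with $\|\omega\|=\|\tr\|$, and an attracting fixed point in $\mathbb P^1(K)$. We call $\varrho$ \emph{elementary} if it preserves a set of one or two points of $\mathbb P^1(K)$.

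\subsection{Charts}

Let $\alpha$ be a multicurve crossing $c$. Let $\A$ be the set of bridges which are disjoint from all the bridges into which $c$ cuts $\alpha$; it includes the latter. We call $(c,\alpha)$ a \emph{chart} if $\A$ is finite, as happens when $c$ and $\alpha$ fill $\Sigma$. A closed curve is \emph{$N$-twisted} if it can be written as in Section~\ref{traces} with all $s_i\in\A$ and all $n_i\ge N$.

For an essential arc $\gamma$, let $\hat\gamma$ be the closed curve which runs along both sides of $\gamma$ and around the holes at its two ends.

\begin{lemma}
\label{open}
For each chart and each $N$ there is a non-empty open set $U$ of minimal filling laminations with the following property. If $\Lambda\in U$ in Lemma~\ref{limit}, then for every non-peripheral simple closed curve $\beta$ and every essential arc $\gamma$, the curves $w_n\beta$ and $w_n\hat\gamma$ are $N$-twisted for large $n$, and their numbers of bridges tend to infinity.
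\end{lemma}

\begin{proof}
Call two consecutive bridges, with the turns between them, a passage. If two passages with bridges in $\A$ do not cross, then their numbers of turns differ by at most a constant $C$, as one sees in the annular cover of $c$. For large $M$, the multicurve $D_c^M\alpha$ has a passage with at least $N+C$ turns.

Let $U$ consist of the laminations containing this passage and all bridges of $\alpha$. These conditions say that certain lifts of $c$ are crossed by a common leaf, so they are open. They hold for minimal filling laminations projectively close to $D_c^M\alpha$, so $U\ne\emptyset$.

If $\Lambda\in U$, then for large $n$ the geodesics $w_n\beta$ and $w_n\gamma$ also contain this passage and these bridges, and they cross $c$ more and more often. As they are simple, all their bridges lie in $\A$ and all their passages have at least $N$ turns. The two extra bridges of $w_n\hat\gamma$, which go around the holes, are disjoint from the bridges of $w_n\gamma$. So the same applies to them.
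\end{proof}

Suppose that $c$ is expanding. In a lift of a component of $\Sigma\setminus c$, give each lift of $c$ the boundary orientation, and \emph{colour} it by its attracting fixed point. A bridge $s$ is \emph{good} if its lifts join different colours, and \emph{bad} otherwise. With $\|\omega\|>1$, it is good exactly when $m_{11}(s)\ne0$. A chart is \emph{good} if $c$ is expanding and all bridges in $\A$ are good.

\begin{lemma}
\label{large}
For a good chart, let $R$ be the maximum of $\|m_{ij}(s)/m_{11}(s)\|$ over $s\in\A$ and $i,j$. If $\|\omega\|^N>R$, then an $N$-twisted curve with $k$ bridges has $\|\tr\|\ge(\|\omega\|^N/R)^k$.
\end{lemma}

\begin{proof}
Expand~\eqref{product} as a sum over cyclic sequences of indices. A term with $j\ge1$ indices equal to $2$ is at most $(R/\|\omega\|^N)^{2j}<1$ times the term with all indices $1$. The latter therefore gives the absolute value of the sum. Since $\det m(s)=1$, we have $\|m_{11}(s)\|\ge1/R$.
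\end{proof}

\subsection{Existence of good charts}

For the rest of the section, assume that loops around holes are not expanding and have infinite order in $PGL_2(K)$. If such a loop $u$ moves a point $x\in\mathbb P^1$, then so does $u^2$, since an element exchanging two points is an involution.

Shrink the boundary circles of $\Sigma\setminus c$ to points, called vertices. A \emph{region} is a component left after cutting along some disjoint good bridges, possibly none. It is \emph{rich} if the vertices of a lift of it have at least three colours. The next lemma holds for any equivariant colouring over any field.

\begin{lemma}
\label{cut}
A rich region can be cut by good bridges into triangles and once punctured monogons.
\end{lemma}

\begin{proof}
Cut the region along as many disjoint good bridges as possible. Every piece has a side: the lifts of bridges connect all lifts of vertices, so a rich region without sides contains a good bridge.

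Let $e$ be a side of a piece. In any triangle with base $e$ inside the piece, one of the other two sides is good, so by maximality it is a side of the piece. But one can draw a triangle on $e$ with both other sides interior in each of the following cases: the piece has an interior vertex, a second boundary component, positive genus, two holes, one hole and at least three sides, or at least five sides.

So a piece which is neither a triangle nor a once punctured monogon is a quadrilateral with two bad diagonals, or a once punctured digon with two bad loops. Call these pieces poor. A lift of a poor piece has exactly two colours $x,y$, and they alternate.

Adjacent lifts of poor pieces have the same two colours, so not all pieces are poor. If a poor piece exists, then one of them shares a side with a triangle or a monogon. Erase that side. In each case we find two disjoint good bridges in the union, contradicting maximality.

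\emph{Quadrilateral and triangle.} The third vertex of the triangle has colour $z\ne x,y$. Take the two diagonals from it.

\emph{Digon and triangle.} The loop around the hole fixes $x$ and $y$, so it moves $z$. Take the loop around the hole at the third vertex, and a bridge from that vertex to another one.

\emph{Quadrilateral and monogon.} The lifted vertices have colours $z_i$ with $z_{i+3}=uz_i$ and $(z_0,z_1,z_2,z_3)=(x,y,x,y)$. Then $z_4=u^2x\ne x,y$. Take the bridges $z_1z_4$ and $z_2z_4$.

\emph{Digon and monogon.} The union is a twice punctured monogon, whose vertex has colour $x$. Write its boundary loop as $AB$, where $A$ is the erased side. The bad loops of the digon are $B$ and $ABA^{-1}$, so the fixed points of $B$ are $x$ and $A^{-1}x$. Hence neither $A$ nor $B$ fixes $ABx=Ax$. Take the loops $(AB)^{-1}A(AB)$ and $(AB)^{-1}B(AB)$.
\end{proof}

The case $(g,p)=(1,2)$ needs special care. The hyperelliptic involution exhibits $\pi$ as the even subgroup of $\Pi=\langle r_1,\dots,r_4\mid r_i^2\rangle$. The loops $b=r_1r_2$, $a=r_2r_3$, $d=r_3r_4$ form a chain. Their twists generate the pure mapping class group and act on $\Pi$ as the standard generators of the braid group~\cite[Chapter~9]{FM}. We call $\varrho$ \emph{exceptional} if, for some such chain, the induced map to $PGL_2(K)$ extends to $\Pi$ with $r_4\mapsto1$.

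\begin{prop}
\label{chart}
If $\varrho$ has an expanding element and is neither elementary nor exceptional, then it has a good chart.
\end{prop}

\begin{proof}
\emph{Step 1: separating curves.} Some $c\in\mathcal C$ is expanding. Suppose that $c$ separates $\Sigma$ and both sides are rich. Cut them as in Lemma~\ref{cut}. Take parallel copies of all the bridges, with the same total number of ends on each side, and join them across $c$ into a multicurve $\alpha$. Then $\A$ consists of these bridges only, so the chart is good.

If a side is not rich, its group preserves one or two points of $\mathbb P^1$. It then acts isometrically on $\R$. An element fixing these points translates by $\log\|\cdot\|$ of its eigenvalue at the first point, and an element exchanging them is a reflection. The holes act trivially and $c$ does not. So some handle $(a,b)$ of this side has a non-trivial commutator, and one of $a,b,ab$ is a non-trivial translation.

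We may therefore assume that there is an expanding non-separating simple loop $a$. We take it diagonal, so that $a^n$ acts as $x\mapsto zx$ with $z=\omega^{2n}$.

\emph{Step 2: a handle.} We find two simple loops crossing once, the first of them expanding, which generate a non-elementary group. Cut $\Sigma\setminus a$ into discs and once punctured discs by disjoint bridges joining the two sides of $a$. These give loops $b_i$ which cross $a$ once and, together with $a$, generate $\pi$.

If some $b_i$ is neither upper triangular, lower triangular nor antidiagonal, take $(a,b_i)$. Otherwise, since $\varrho$ is not elementary, two non-diagonal $b_i$ are of different kinds. Call them $b$ and $b'$. By symmetry we may assume $b(x)=Ax+B$ with $B\ne0$, while $b'(\infty)\ne\infty$ and $b'(0)\in\{0,\infty\}$.

The two bridges can be closed up in an annulus around $a$ so as to cross exactly once. This only multiplies $b$ and $b'$ by powers of $a$. Then $a^nb$ and $a^nb'$ cross once for all $n$. For all but finitely many $n$, the loop $a^nb$ is expanding, with fixed points $\infty$ and $x(z)=zB/(1-zA)$.

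The element $a^nb'$ does not fix $\infty$. It sends $x(z)$ to $\infty$ for at most one $z$. It fixes $x(z)$ for only finitely many $z$, because the identity $b'(x(z))=B/(1-zA)$ fails at $z=0$. So $(a^nb,a^nb')$ is the required pair for large $n$. Rename it $(a,b)$, and again take $a$ diagonal.

\emph{Step 3: a generic twist.} It suffices to find a good chart for one of the representations obtained by twisting about $a$. These replace $b$ by $ba^n$, and do not change $a$ or the group of the complement $W_0$ of the handle. We take $c=b$. Since $b$ is not antidiagonal, $ba^n$ is expanding for infinitely many $n\in\Z$.

The fixed points of $ba^n$ solve $b^{-1}(t)/t=z$. The left side has degree two, as $b$ fixes neither $0$ nor $\infty$. So the two solutions are exchanged by an involution $\iota\in PGL_2(K)$ independent of $z$. Regard $t$ as a variable and $z$ as the function $b^{-1}(t)/t$. This gives a representation in $PGL_2(K(t))$ and a colouring by $\mathbb P^1(K(t))$, which specialize to the actual ones for each of our $n$. A bridge which is good over $K(t)$ is good for all but finitely many $n$. We now work over $K(t)$.

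The surface $\Sigma\setminus c$ has two vertices $V',V''$. The bridge given by $a$ joins the colours $t$ and $a^{\pm1}\iota(t)$. It is good because $a$ has infinite order. These colours are non-constant, so no non-trivial element of $PGL_2(K)$ fixes them. Hence a loop at $V'$ or $V''$ which follows a loop of $W_0$ with non-trivial image in $PGL_2(K)$ is good.

If $(g,p)=(1,1)$, there are only three bridges and all are good. Take $\alpha=a$.

Otherwise it suffices to find disjoint good loops at $V'$ and $V''$ whose complementary regions are rich or are once punctured monogons. Indeed, Lemma~\ref{cut} then completes them to a maximal system of bridges, all good. Since there are loops at both vertices, positive multiplicities can be chosen to give equal numbers of ends at $V'$ and $V''$. We then conclude as in Step~1.

Let $g\ge2$. Then $W_0$ contains a non-separating simple loop $x$ with $x^2\ne1$ in $PGL_2(K)$. If not, any two simple loops of $W_0$ crossing once would commute. Take such a pair $x,y$ and a loop $u$ around a hole. For suitable signs, $yu^{\pm1}$ is simple and crosses $x$ once, and $xu^{\pm1}$ is simple and non-separating. So $x$ would commute with $u$, giving $u^2=1$, which is false.

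Now cut along a loop at $V''$ following $x$, and along a disjoint loop at $V'$ around a hole. The remaining region is rich, because $1,x,x^2$ send a non-constant colour to three different colours.

Let $g=1$ and $p\ge3$. Cut off one monogon at $V'$ and one at $V''$. The remaining region contains a third hole, and is rich for the same reason.

\emph{Step 4: the case $(g,p)=(1,2)$.} Complete $b,a$ to a chain $b,a,d$, inverting $b$ if necessary. The twist replaces $d$ by $a^{-n}d$. Cut off monogons at $V'$ and $V''$, disjoint from $a$ and $d$. What remains is an annulus with core $d$. If it is rich, we are done.

Otherwise two colours alternate along both of its boundary lines. Then the twisted $d$ is an involution for generic $z$, so $d$ is antidiagonal. Also, the bridge $ad=r_2r_4$, which is adjacent to the good bridge $a$, is bad. This means that the twisted $ad$, an involution, exchanges the fixed points of the twisted $b$.

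Setting $z=1$, we see that $\varrho(ad)$ conjugates both $\varrho(a)$ and $\varrho(b)$ to their inverses. Then
$$r_1\mapsto\varrho(bad),\qquad r_2\mapsto\varrho(ad),\qquad r_3\mapsto\varrho(d),\qquad r_4\mapsto1$$
extends $\varrho$ to $\Pi$. So $\varrho$ is exceptional, contrary to assumption.
\end{proof}

\section{Friezes with non-integral traces}
\label{nonint}

We return to the holonomy $\rho$ of $F$, and fix an admissible walk on $G$.

\begin{theorem}
\label{zero}
Suppose that some trace of $\rho$ is not an algebraic integer. Then for every non-peripheral arc $\gamma$, the property $F(w_n\gamma)\in\Z$ almost surely has frequency zero.
\end{theorem}

The proof occupies the rest of this section. Peripheral traces are integers, so $3g-3+p\ge1$. The field generated by the traces is finitely generated. It therefore has a discrete non-archimedean absolute value $\|\cdot\|$ for which some trace is larger than $1$. Extend this absolute value to $\C$.

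For any representation $\varrho$ over a non-archimedean field put $s(\varrho)=\max_{c\in\mathcal C}\log^+\|\tr\varrho(c)\|$. For $f\in\mathcal R$, and for $\varphi\in G$ of word length $|\varphi|$, the ultrametric inequality gives
\begin{equation}
\label{lip}
\log\|f(\varrho)\|\le C_f\,s(\varrho),\qquad s(\varrho\varphi)\le e^{C|\varphi|}s(\varrho).
\end{equation}
By discreteness, the numbers $s(\rho\varphi)$ are bounded away from zero. Put $s_n=s(\rho w_n)$.

\begin{lemma}
\label{growth}
Almost surely $\liminf\frac1n\log s_n>0$.
\end{lemma}

\begin{proof}
Let $\K\subset\R^\pi$ be the closure of the set of functions $x\mapsto\log^+\|\tr\rho\varphi(x)\|/s(\rho\varphi)$, where $\varphi\in G$. Write $\langle\ell\rangle=\max_{\mathcal C}\ell$. By~\eqref{lip}, $\K$ is compact, and $G$ acts continuously on it by $\ell\mapsto\ell\varphi/\langle\ell\varphi\rangle$. We claim that for every $\ell\in\K$,
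\begin{equation}
\label{claim}
\limsup\tfrac1n\log\langle\ell w_n\rangle>0\quad\text{with positive probability.}
\end{equation}

Granting this, put $\Phi(\ell)=\int\log\langle\ell\varphi\rangle\,d\mu(\varphi)$. By Birkhoff's theorem, $\Phi$ has positive integral for every ergodic stationary measure, hence for every stationary measure. By the law of large numbers for martingales, $\frac1n\log s_n$ differs by $o(1)$ from the average of the continuous function $\Phi$ along the trajectory. The lemma now follows from Breiman's law.

To prove~\eqref{claim}, let $\ell$ be the limit along a sequence $\psi_k\in G$, and fix a free ultrafilter. Take the ring of complex sequences $(a_k)$ for which $\|a_k\|^{1/s(\rho\psi_k)}$ is bounded, modulo those for which its ultralimit is zero. This is a field of characteristic zero, and the ultralimit is a non-archimedean absolute value on it.

The traces of the $\rho\psi_k$ define a representation $\varrho$ over the algebraic closure of this field, with $\ell=\log^+\|\tr\varrho\|$. Its peripheral traces are those of $\rho$. Thus loops around holes are not expanding, and in $PGL_2$ each is trivial or of infinite order. The boundary loops of $S$ are of infinite order.

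\emph{Suppose that $\varrho$ is not elementary.} Fill in the holes with trivial monodromy. The group $G$ still surjects onto the pure mapping class group, and Proposition~\ref{chart} applies. If there is a good chart, then Lemmas~\ref{limit}, \ref{open} and~\ref{large} show that $\ell(w_n\beta)$ grows exponentially with positive probability, for a suitable curve $\beta$. By~\eqref{lip}, this gives~\eqref{claim}.

If $\varrho$ is exceptional, pass to the finite index subgroup preserving the conjugacy class of $r_4$. It acts on $\Pi/\langle\!\langle r_4\rangle\!\rangle$ through all braids on three strands. The even subgroup of this quotient is the group of a once punctured torus, and we obtain its full mapping class group modulo the centre. The representation factors through this torus. The hole of the torus has monodromy $(r_1r_2r_3)^2$, which is of infinite order and not expanding. So the previous argument applies to the torus and the induced walk.

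\emph{Suppose that $\varrho$ is elementary.} As in Step~1 above, $\ell$ is the translation length of an isometric action on $\R$ in which the holes act trivially. This action is given by a character $\epsilon$ with values $\pm1$ and a non-zero class $\chi\in H^1(\bar\Sigma;\R_\epsilon)$, where $\bar\Sigma$ is the closed surface. For $\varphi$ in the stabilizer of $\epsilon$, the number $\langle\ell\varphi\rangle$ is a fixed norm of $\varphi^*\chi$.

The stabilizer acts symplectically on $H^1(\bar\Sigma;\R_\epsilon)$. If $\epsilon=1$, its image is $Sp_{2g}(\Z)$. Otherwise the space has dimension $2g-2$, and the image contains $Sp_{2g-2}(\Z)$, coming from a subsurface of genus $g-1$ on which $\epsilon=1$. In both cases the image is unbounded and strongly irreducible. By Furstenberg's theorem~\cite{Fu}, every non-zero vector almost surely grows exponentially under the induced walk.
\end{proof}

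\begin{prop}
\label{escape}
Almost surely $\|\tr\rho(w_n\hat\gamma)\|\to\infty$ for every non-peripheral arc $\gamma$.
\end{prop}

\begin{proof}
Choose a chart for each non-peripheral $c\in\mathcal C$. Let $P\in\mathcal R$ be the product of the functions $P_s$ of~\eqref{Ps} over all bridges of all these charts. Since $\rho\varphi$ is the holonomy of a hyperbolic structure, $P(\rho\varphi)\ne0$ for all $\varphi\in G$.

The $G$-translates of $P$ generate an invariant ideal of the Noetherian ring $\mathcal R$. Let the translates by $\psi_1,\dots,\psi_J$ generate it, and put
$$\Delta(\varrho)=-\log\max_j\|P(\varrho\psi_j)\|.$$
By invariance of the ideal and~\eqref{lip}, $\Delta(\varrho\varphi)\le\Delta(\varrho)+Cs(\varrho)$ for each generator $\varphi$ of $G$. Hence, after increasing $C$, we have $\Delta(\rho w_n)\le E_n$, where
$$E_0=1+|\Delta(\rho)|,\qquad E_{n+1}=E_n+e^{C|\varphi_{n+1}|}s_n .$$

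Suppose $s_n/E_n\to0$. Then for each $\varepsilon>0$ we eventually have $E_{n+1}/E_n\le1+\varepsilon e^{C|\varphi_{n+1}|}$. The law of large numbers gives $\frac1n\log E_n\to0$. This contradicts Lemma~\ref{growth}, as $s_n\le E_{n+1}$. So almost surely there is a number $Q$ such that
\begin{equation}
\label{Q}
\Delta(\rho w_n)\le Qs_n
\end{equation}
for infinitely many $n$.

Fix $Q$ and a time $n$ satisfying~\eqref{Q}. Below, $C'$ denotes constants depending on $Q$ but not on $n$. By~\eqref{lip}, one of the representations $\varrho=\rho w_n\psi_j$ has $\|P(\varrho)\|\ge e^{-C's(\varrho)}$. Choose $c\in\mathcal C$ with eigenvalue $\|\omega\|=e^{s(\varrho)}$. Each factor of $P(\varrho)$ is at most $\|\omega\|^{C'}$, so each is also at least $\|\omega\|^{-C'}$.

In an eigenbasis of $c$, the matrices of any $x,y\in\pi$ satisfy
$$x_{11}=\frac{\tr(cx)-\omega^{-1}\tr x}{\omega-\omega^{-1}},\qquad x_{22}=\tr x-x_{11},\qquad x_{12}y_{21}=(xy)_{11}-x_{11}y_{11}.$$
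Therefore, after a diagonal conjugation, all entries of the finitely many matrices $m(s)$ are at most $\|\omega\|^{C'}$. By~\eqref{Ps}, $\|m_{11}(s)\|\ge\|\omega\|^{-C'}$. So the chart of $c$ is good for $\varrho$, and Lemma~\ref{large} applies with $N$ depending only on $Q$.

Let $U$ be the corresponding set from Lemma~\ref{open}. If the limit lamination of $\varphi_{n+1}\varphi_{n+2}\cdots$ lies in $\psi_jU$, then the conclusion of the proposition holds. There are finitely many choices of $j$ and $c$. So the conditional probability of the conclusion, given $\varphi_1,\dots,\varphi_n$, is at least a positive constant depending only on $Q$. L\'evy's zero--one law completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{zero}]
Let $D$ be the product of the twists about all boundary components. It is central in $G$. Let $\gamma'$ be an arc of the type of $\gamma$. Let $v,v'$ be the vectors at the ends of a lift of $\gamma'$, and let $h,h'$ be the peripheral monodromies there, with signs chosen to make the eigenvalues positive.

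At a boundary end, write $v=v_++v_-$ as a sum of eigenvectors of $h$, with $v_+$ for the larger eigenvalue. At a puncture put $v_+=v_-=v$. Do the same for $v'$. A direct computation gives
\begin{equation}
\label{hat}
\pm\tr\rho(\hat\gamma')=\tr(hh')=A+B\det(v_+,v'_+)\det(v_-,v'_-),
\end{equation}
where $A$ and $B$ depend only on the two ends of $\gamma$.

On the other hand, $F(D^m\gamma')=|\det(h^mv,h'^mv')|$. As a function of $m$, this determinant is an exponential sum with at most four distinct positive bases, which do not depend on $\gamma'$. The coefficients of the largest and smallest bases are $\det(v_\pm,v'_\pm)$. Any four values of such a sum determine its coefficients linearly. Integers have $\|\cdot\|\le1$. So if $F(D^m\gamma')\in\Z$ for four values of $m\in[0,M]$, then~\eqref{hat} has absolute value $\|\cdot\|$ bounded in terms of $M$.

Put $Y_n=\{\varphi\in G: F(w_n\varphi\gamma)\in\Z\}$. By Proposition~\ref{escape}, for large $n$ the set $Y_n$ contains at most three of $1,D,\dots,D^M$. The sets $Y_n$ form a trajectory of the walk in $\{0,1\}^G$. Let $\nu$ be a limit of its empirical measures; it is stationary.

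Every stationary measure is $D$-invariant. Indeed, if $\nu_0$ is an ergodic one, then $D\nu_0$ is stationary because $D$ is central. It is also bounded by a multiple of $\nu_0$, because the support of $\mu$ generates $G$. Hence $D\nu_0=\nu_0$.

It follows that $(M+1)\,\nu\{Y:1\in Y\}\le3$ for every $M$. So $\nu\{Y:1\in Y\}=0$, as required.
\end{proof}

\section{Friezes with integral traces}
\label{int}

In the three lemmas of this section, all traces of $\rho$ are assumed to be algebraic integers. The ring $\Z[\rho(\pi)]$ is a finite module over the ring of traces. So the vectors of all ends generate a finitely generated abelian group $V\subset\R^2$.

\begin{lemma}
\label{cosets}
For each arc $\gamma$, the set $\{\varphi\in G:F(\varphi\gamma)\in\Z\}$ is the union of some cosets of a finite index normal subgroup $G_0$ and a set whose closure in the profinite completion $\hat G$ has Haar measure zero.
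\end{lemma}

\begin{proof}
Let $A\subset\R$ be the group generated by $\det(V,V)$. Then $A\cap\Q=\frac1m\Z$ for some $m$. Consider the affine variety of triples $(\varrho,v,v')$, where $\varrho$ is a representation of $\pi$ on $V\otimes\Q$ and $v,v'$ are vectors attached to the ends of a lift of $\gamma$. A vector at a puncture is required to be fixed by the peripheral loop.

The group $G$ acts on this variety by polynomial automorphisms defined over $\Z$. The frieze gives an integer point $\xi$, and $F(\varphi\gamma)=|f(\xi\varphi)|$, where $f=\det(v,v')$ is a polynomial map to $A\otimes\Q$. The condition $f\in\Q$ defines a closed subvariety $\mathcal Y$. On $\mathcal Y$, integrality is the congruence $f\in mA$.

The orbit map extends continuously from $\hat G$ to the $2$-adic points. It sends the Haar measure to an invariant measure on the Zariski closure $\mathcal Z$ of the orbit, taken over $\Q_2$. Choose an irreducible subvariety of positive measure and of least dimension. Its distinct translates meet in null sets, so there are finitely many of them. Their union is closed, invariant, and meets $\xi\hat G$, so it equals $\mathcal Z$. Hence a subvariety containing no component of $\mathcal Z$ is null.

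Let $G_0$ be a finite index normal subgroup which preserves every component of $\mathcal Z$ and acts trivially modulo $m$. Each coset of $G_0$ is mapped into one component, with dense image. If that component lies in $\mathcal Y$, then integrality is constant on the coset. Otherwise integrality holds only on a subset with null closure.
\end{proof}

\begin{theorem}
\label{density}
Part~(1) of the Main Theorem holds. Moreover, $\delta(\tau)$ is the almost sure frequency of $F(w_n\gamma)\in\Z$ for every $\gamma\in\tau$ and every admissible walk. If $\tau$ is non-peripheral and $\delta(\tau)>0$, then all traces are algebraic integers, and $F$ is integral on an orbit in $\tau$ of a finite index normal subgroup $G_0$.
\end{theorem}

\begin{proof}
Peripheral types have $\delta=1$. If some trace is not an algebraic integer, then all other types have $\delta=0$ by Theorem~\ref{zero}. Otherwise, by equidistribution in finite quotients, the frequency is the proportion of the cosets occurring in Lemma~\ref{cosets}. Changing $\gamma$ within its type translates the set in that lemma, so this proportion does not change. Now apply Lemma~\ref{flips}.
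\end{proof}

In the next two lemmas we also assume that $r\ge2$, and that $F$ is integral on $G_0\gamma$ for a non-peripheral arc $\gamma$.

\begin{lemma}
\label{kappa}
There is a homomorphism $\kappa\colon\pi\to\R^*/\Q^*$ with $\kappa^2=1$, trivial on peripheral loops, such that $\tr\rho(x)\in\kappa(x)\Q$ for all $x\in\pi$.
\end{lemma}

\begin{proof}
Let $\sigma$ be an automorphism of $\C$, and let $c$ be a non-peripheral simple closed curve with eigenvalue $\omega$. Since $G_0$ contains a pseudo-Anosov element, some $\gamma'\in G_0\gamma$ crosses $c$, say $k\ge1$ times. As in~\eqref{product}, $F(D_c^n\gamma')=|L(\omega^n)|$ for a Laurent polynomial $L$. Its extreme terms have degrees $\pm k$, because the lifts of $c$ share no endpoints with each other or with a lift of $\gamma'$.

These values are rational for all multiples $n$ of some $n_0$. By linear independence of exponentials, $\sigma$ permutes the numbers $\omega^{n_0j}$, where $j$ runs over the exponents of $L$. Comparing those of largest modulus, we get
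\begin{equation}
\label{root}
\sigma(\omega)=\zeta\omega^{\pm1}\quad\text{for a root of unity }\zeta.
\end{equation}

Now let $b$ be a simple closed curve crossing $c$, and let $n$ run over the multiples of the order of $\zeta$. Then $\tr\rho(D_c^nb)=y(\omega^n)$ and $\sigma(y(\omega^n))=y'(\omega^n)$ for Laurent polynomials $y,y'$. Applying~\eqref{root} to an eigenvalue $\nu_n$ of $D_c^nb$ gives
$$y(\omega^n)=\nu_n+\nu_n^{-1},\qquad y'(\omega^n)=\zeta_n\nu_n+(\zeta_n\nu_n)^{-1}.$$
The roots of unity $\zeta_n$ have bounded degree, so one value $\zeta'$ occurs infinitely often.

Suppose $\zeta'\ne\pm1$. Then for these $n$ both $\nu_n$ and $\nu_n^{-1}$ are given by Laurent polynomials in $\omega^n$, hence by monomials. The product of the extreme coefficients of $y$ is then $1$. But by~\eqref{product} this product is $\prod m_{11}m_{22}>1$. So $\zeta'=\pm1$ and $y'=\pm y$. Taking $n=0$, we conclude that $\tr^2\rho(b)\in\Q$ for every simple closed curve $b$.

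Let $\kappa(b)$ be the class of $\tr\rho(b)$, and denote the modulus of the trace by the same letter as the curve. Fricke's identities for a hyperbolic one-holed torus and four-holed sphere read~\cite{L}
$$ab=z+z',\qquad ab=z+z'+x_1x_2+x_3x_4.$$
Here $z,z'$ are the two simple resolutions of $a\cup b$. In the second identity the $x_i$ are the boundary curves, and $z,x_1,x_2$ bound a pair of pants. All terms are positive, and $\sigma$ changes them only by signs. So all terms of each identity have the same class.

It follows that $\kappa(z)=\kappa(a)\kappa(b)$ in a one-holed torus. The boundary of the torus has trace $\pm(a^2+b^2+z^2-abz-2)$, which is therefore rational. It also follows that $\kappa(z)=\kappa(x_1)\kappa(x_2)$ for every pair of pants. Indeed, either all three curves are peripheral, or two of them are isotopic and the third bounds a one-holed torus, or the pants extend to a four-holed sphere.

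Thus, if two simple loops $x,y$ from a basis meet only at the base point, then one of $xy^{\pm1}$ is simple and has class $\kappa(x)\kappa(y)$. Choose a basis of such loops. Among any three of them, two have adjacent ends, and can be merged into a simple loop meeting the third only at the base point. So the homomorphism defined by $\kappa$ on this basis has the required property on a set of generators of $\mathcal R\otimes\Q$. By the grading, it has the property for all $x$.
\end{proof}

The traces of $\rho(\ker\kappa)$ are integers. So this group spans a quaternion algebra $\mathcal B\subset M_2(\R)$ over $\Q$, and lies in an order of it~\cite[Chapter~3]{MR}. By non-degeneracy of the trace form, $\rho(x)\in\kappa(x)\mathcal B$ for all $x\in\pi$.

\begin{lemma}
\label{split}
Suppose that $\gamma$ starts on the boundary. Let $E$ be the $\Q$-span of the vectors on the boundary line where a lift of $\gamma$ starts. Then $\mathcal B$ preserves $E$.
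\end{lemma}

\begin{proof}
Let $v\in E$ and $v'$ be the end vectors of the lift, and let $h,h'\in\mathcal B$ be the peripheral monodromies there. They have no common eigenvector. The eigenvalues of $h$ are irrational, so $\Q[h]e=E$ for every non-zero $e\in E$. If $\mathcal B$ contains a matrix with image $\R e$, then $\mathcal Be$ is two-dimensional and hence equals $E$. So it suffices to find such a matrix. Choose $k$ so that $G_0$ contains the $k$-th powers of the boundary twists.

Suppose that $\gamma$ does not return to the same boundary component. Then $\det(h^{kn}v,v')\in\Z$ for all $n$, so $v'\in E$. If $\gamma$ ends at a puncture, then $h'-1$ has image $\R v'$. If it ends on another boundary component, the same argument gives $h'^{kn}v'\in E$ for all $n$. Then $h$ and $h'^k$ preserve $E$, and they generate $\mathcal B$.

Otherwise $v'=Xe$, where $X=\rho(x)$ and $e$ lies on the same boundary line as $v$. The linear form $f(Y)=\det(v,Ye)$ is rational on $\Q[h]$ and on all conjugates $h^{-kn}Xh^{kn}$. In an eigenbasis of $h$, the diagonal part $X_0$ of $X$ is a rational combination of these conjugates, and it lies in $\kappa(x)\Q[h]$. So $f(X_0)\in\Q\cap\kappa(x)\Q$.

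We have $f(X_0)=v_1e_2X_{22}-v_2e_1X_{11}$. The numbers $v_1e_2$ and $v_2e_1$ have the same sign, since $v$ and $e$ lie on the same side of the axis of $h$. Also $X_{11}X_{22}<0$, since $X$ maps one oriented boundary geodesic of the convex core to another. Hence $f(X_0)\ne0$, and so $\kappa(x)=1$.

Now $\Q[h]$ and the conjugates of $X$ span $\mathcal B$, so $f$ is rational on $\mathcal B$. Therefore $f(Y)=\tr(YY_0)$ for some $Y_0\in\mathcal B$, and the image of $Y_0$ is $\R e$.
\end{proof}

\begin{theorem}
\label{farey}
If $\delta(\tau)>0$ for one non-peripheral type $\tau$, then a finite index subgroup of $\rho(\pi)$ is conjugate into $SL_2(\Z)$.
\end{theorem}

\begin{proof}
If $r=1$, then $\rho(\pi)$ is generated by a boundary monodromy, which preserves a lattice. If $r\ge2$, then by Theorem~\ref{density} the last two lemmas apply. We have $\mathcal B\cong M_2(\Q)$, by Lemma~\ref{split} if there are no punctures, and because $\mathcal B$ contains a non-zero nilpotent otherwise. An order in $M_2(\Q)$ preserves a lattice, and $\ker\kappa$ has finite index.
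\end{proof}

\section{Friezes with many integer entries}
\label{half}

\begin{theorem}
\label{main}
If $\delta(\tau)>\theta_r$ for all types $\tau$, then $F$ is integral.
\end{theorem}

Together with the theorem of~\cite{FT} quoted in the introduction, this gives part~(2) of the Main Theorem.

\begin{proof}
\emph{Rationality.} Fix a boundary marked point with a vector $v$, and let $E$ be the $\Q$-span of the vectors on its boundary line. The determinant is rational on $E$. By Theorem~\ref{density} and Lemmas~\ref{kappa} and~\ref{split}, we have $\rho(x)E=\kappa(x)E$ for all $x\in\pi$. For $r=1$ this holds with $\kappa=1$. So a loop $x$ at our marked point can have an integer value only if $\kappa(x)=1$.

The homomorphism $\kappa$ factors through $H_1(\bar\Sigma;\Z/2)$. Non-separating loops equidistribute among the non-zero classes of this group. If $\kappa\ne1$, their type would have $\delta\le\theta_{2g}\le\theta_r$. Hence $\kappa=1$, and $\rho(\pi)$ preserves $E$.

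Take any end not on our boundary component. By Theorem~\ref{density}, some arc from our marked point to this end keeps integer values under the powers of a multiple of the boundary twist. As in Lemma~\ref{split}, its end vector lies in $E$. So $V$ is a lattice in $E$, and $\det(V,V)$ generates $\frac1m\Z$ for some integer $m\ge1$. We must show that $m=1$.

\emph{Reduction modulo a prime.} Suppose that a prime $q$ divides $m$. The form $m\det$ is non-degenerate on $V/qV$. So two vectors of $V$ whose determinant has no $q$ in its denominator are linearly dependent modulo $q$.

The vectors of the ends span $V/qV$. Suppose that each of them which is non-zero modulo $q$ spans a $\pi$-invariant line. Then two ends give different lines. They belong to different marked points, because plain and notched vectors are proportional. No arc or boundary arc between these two ends has an integer value, a contradiction.

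So there is an end, at a marked point $O$, whose vector spans a line in $V/qV$ with stabilizer $H\ne\pi$. Base $\pi$ at $O$, or next to $O$ if it is a puncture. We claim that for every simple loop $x$ at $O$, the property $w_nx\in H$ has lower frequency greater than $\theta_r$.

This is clear if $x$ is contractible or is a boundary arc. If $x$ is an arc, it follows from the hypothesis. Otherwise $x$ bounds a once punctured monogon, and its $\lambda$-length is the product of those of the two arcs inside. Their ratio is a fixed rational number. So for one of the two arcs, an integer value implies that the product has no $q$ in its denominator. This proves the claim.

\emph{The count.} Arrange around $O$, disjointly, $g$ one-holed tori and $p-1$ discs with one hole each, whose groups generate $\pi$. For each disc take the set $\{1,u\}$, where $u$ goes around the hole. For each torus take the set $\{1,a,b,ab\}$, where $a$ and $b$ cross once. Orient and name the loops so that each of $u,a,b,ab$ leaves $O$ to the left of where it returns. Choosing one element from each set and multiplying from left to right, we get $2^r$ simple loops, one of which is trivial.

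A proper subgroup $H'$ of $\pi$ contains at most half of these products. To see this, consider the first set not contained in $H'$, and fix the choices in all other sets. The product lies in $H'$ exactly when the remaining factor lies in a certain right coset of $H'$. If this coset contained both $1$ and $u$, or three of $1,a,b,ab$, then the whole set would lie in $H'$.

Apply this to $H'=w_n^{-1}H$ and average over $n$. The claim gives
$$2^{r-1}>1+(2^r-1)\theta_r=2^{r-1},$$
a contradiction.
\end{proof}

The following example proves part~(3) of the Main Theorem. It is a rescaled surface version of the friezes which Holm and J\o rgensen~\cite{HJ} attach to quadrangulations.

\begin{example}
\label{sharp}
Let $S$ have genus $g\ge1$, one boundary component and one marked point, so that $r=2g$. Cut $S$ into the standard $(4g+1)$-gon. Dissect this polygon into $2g-1$ quadrilaterals and one triangle containing the boundary arc. Give the value $1/\sqrt2$ to all interior edges, and the value $1$ to the boundary arc and to the diagonals of the quadrilaterals. This defines a real frieze. The parity of the number of interior edges in an edge path defines a non-zero homomorphism $\epsilon\colon H_1(S;\Z/2)\to\Z/2$.

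After multiplying all $\lambda$-lengths by $\sqrt2$, the quadrilateral on an edge with vectors $v,v'$ has further vertices $\sqrt2v+v'$ and $v+\sqrt2v'$, for suitable signs of $v,v'$. The triangle is half of such a quadrilateral. Starting from the standard basis, we see by induction that every interior edge joins a vector of $\Z\times\sqrt2\Z$ to a vector of $\sqrt2\Z\times\Z$.

Hence the value of $F$ on a loop is an integer if $\epsilon=0$, and is irrational otherwise. The quiddity and the values on all separating arcs are therefore integers. The non-separating arcs have $\delta=(2^{2g-1}-1)/(2^{2g}-1)=\theta_r$.
\end{example}

Finally, the assumption on quiddities cannot be omitted.

\begin{example}
\label{annulus}
Take an annulus with one marked point on each boundary component. Its arcs form a single type, and their values satisfy $x_{n-1}x_{n+1}=x_n^2+1$. With $x_0=1$ and $x_1=\sqrt2$ we get $x_{n+1}=2\sqrt2\,x_n-x_{n-1}$, that is,
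$$\dots,\ 1,\ \sqrt2,\ 3,\ 5\sqrt2,\ 17,\ \dots$$
Exactly half of the entries are integers, and both quiddities equal $2\sqrt2$.
\end{example}

\end{document}
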